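\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title[Enforcing convexity in all $L^p$ norms]{Enforcing Convexity on Point and Interval Estimates in All $L^p$ Norms and All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a target function that is known to be convex, possibly with gradient restrictions such as monotonicity, and an arbitrary estimate that violates these restrictions. We show that least squares projection on the restricted class controls the estimation error in every $L^p$ norm at once. When the norms are taken with respect to a log-concave distribution, the projection multiplies the $L^p$ error by at most $\max\{p-1,1/(p-1)\}$, whatever the number of covariates. For the uniform distribution on a convex body in $\R^d$, the factor is also at most $(d+1)^{|1-2/p|}$ for $1\le p\le\infty$, and a similar bound holds for every convex loss. No convexification that never increases the $L^2$ error can have a smaller order in $p$ and $d$. The proof shows that the projection is optimal on each of its own flat pieces, and that conditioning on these pieces preserves log-concavity. We also convert any confidence band into one with convex end-points, with no loss of coverage and with a length bound that is sharp up to a logarithm of the dimension.
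\end{abstract}

\maketitle

\section{Introduction}

Many functions of statistical interest have a known shape that their estimates fail to respect. Chernozhukov, Fern\'andez-Val and Galichon (2009) showed that monotonicity can be restored at no cost: rearranging or isotonizing any estimate brings it weakly closer to every increasing target, in all $L^p$ norms and in any dimension. Convexity is the other classical restriction, arising for cost, production and option pricing functions. Chen et al.\ (2021) enforce it by taking the greatest convex minorant. This never increases the error in the supremum norm, but it can multiply every other $L^p$ error by an arbitrarily large factor. The main alternative is least squares projection (Mammen et al., 2001). It never increases the $L^2$ error, but it does not preserve order, and the theory of Chen et al.\ does not cover it.

In this paper we prove that the least squares projection is safe in all $L^p$ norms simultaneously. It can increase the error by at most an explicit factor, which equals one at $p=2$ and is free of the dimension for $1<p<\infty$. As in the monotone case, the guarantee holds for every realization of every estimate, and it needs no smoothness or strict convexity. We also show that a factor of one is impossible for any finite $p\neq2$, and that our factor has the best possible order. Finally, we give a parallel result for confidence bands, and we show that quasi-convexity admits no such guarantee.

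The closest earlier results that we know are univariate. Least squares projection on linear splines is bounded in the supremum norm uniformly in the knots (Ciesielski, 1963), and Wang and Shen (2013) used bounds of this kind to obtain uniform rates for convex spline estimates. D\"umbgen, Rufibach and Wellner (2007) proved a related inequality for the integral of a convex density estimate. The spline argument does not extend as it stands to two dimensions, because projections on piecewise linear functions are not bounded uniformly over triangulations (Oswald, 2008). We use instead a localization argument, whose antecedents are described in Section 2.3.

\section{Enforcing Convexity on Point Estimates by Projection}

\subsection{Formulation of the problem}

Let $\mu$ be a probability measure with a density on $\R^d$, and write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. This measure weights the errors and need not be the distribution of the covariates. We assume that, for some $N\in[d,\infty]$,
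\begin{equation}\label{BM}
\mu\{(1-t)A_0+tA_1\}\ \ge\ M_t\{\mu(A_0),\mu(A_1)\}
\end{equation}
for all $t\in(0,1)$ and all compact sets $A_0,A_1$ of positive measure. Here
$$
M_t(a,b)=\{(1-t)a^{1/N}+tb^{1/N}\}^N \quad (N<\infty),\qquad M_t(a,b)=a^{1-t}b^t\quad(N=\infty).
$$
The uniform distribution on a convex body, such as $[0,1]^d$, satisfies (\ref{BM}) with $N=d$ by the Brunn--Minkowski inequality. Every log-concave distribution, such as a normal distribution, satisfies it with $N=\infty$ (Borell, 1975).

Let $\X$ be the interior of the support of $\mu$, and let $Q\subseteq\R^d$ be non-empty, closed and convex. The shape restriction is
$$
\F_Q=\{f:\X\to\R\ :\ f \text{ is convex and } \nabla f\in Q \text{ almost everywhere}\}.
$$
The choice $Q=\R^d$ imposes convexity alone. An orthant adds monotonicity, a ball adds a Lipschitz bound, and the unit simplex requires the gradient to be a vector of choice probabilities. Concavity is handled by a change of sign.

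Suppose that the target $f_0$ belongs to $\F_Q$ and that an initial estimate $\hat f\in L^2(\mu)$ is available. Its projection is
$$
\hat f^*=\arg\min_{f\in\F_Q}\|\hat f-f\|_2 ,
$$
which exists and is unique because $\F_Q\cap L^2(\mu)$ is closed and convex. We ask how $\hat f^*$ compares with $\hat f$ in norms other than the one used to compute it.

\subsection{The projection and its estimation property}

For $p\in[1,\infty]$ put $p^*=\max\{p,p/(p-1)\}$ and
$$
K_p=\min\big\{\,p^*-1,\ (N+1)^{|1-2/p|}\,\big\},\qquad K_2=1 .
$$

\begin{proposition}\label{main}
Let $\mu$ satisfy (\ref{BM}), let $\hat f\in L^2(\mu)$, and let $f_0\in\F_Q\cap L^2(\mu)$.

\noindent 1. For every $p\in[1,\infty]$ with $K_p<\infty$,
\begin{equation}\label{Lp}
\|\hat f^*-f_0\|_p\ \le\ K_p\,\|\hat f-f_0\|_p .
\end{equation}

\noindent 2. If $N<\infty$, then for every weakly increasing convex loss $L:\R_+\to\R_+$,
\begin{equation}\label{loss}
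\int L\big(|\hat f^*-f_0|\big)\,d\mu\ \le\ \int L\big\{(N+1)|\hat f-f_0|\big\}\,d\mu .
\end{equation}
\end{proposition}

Proposition \ref{main} shows that one convex estimate inherits the accuracy of the initial estimate in all of these criteria. On an interval the factor is at most $2$ for every $p$. On $[0,1]^d$ it is at most $d+1$ in the supremum norm, including the boundary region, and at most $3$ for $4/3\le p\le4$ however large $d$ is. None of the constants depends on $Q$.

Since $f_0$ is arbitrary, the triangle inequality also gives
$$
\|\hat f-\hat f^*\|_p\le(1+K_p)\inf_{f\in\F_Q\cap L^2(\mu)}\|\hat f-f\|_p .
$$
Thus the best convex approximation of a function in $L^2$ is a nearly best approximation in each of the other norms. In the same way, (\ref{Lp}) holds for a misspecified target after adding $1+K_p$ times its $L^p$ distance from $\F_Q\cap L^2(\mu)$.

\subsection{The local structure of the projection}

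For a finite convex function $g$ on $\X$ and a slope $y$, define the \emph{face}
$$
F_y=\{x\in\X: y \text{ is a subgradient of } g \text{ at } x\}.
$$
This is a convex set on which $g$ is affine. It can have any dimension from $0$ to $d$. For $X\sim\mu$, let $\nu$ be the distribution of $\nabla g(X)$, and let $\mu_y$ be the conditional distribution of $X$ given $\nabla g(X)=y$. For $\nu$-almost every $y$, the measure $\mu_y$ is concentrated on $F_y$.

\begin{proposition}\label{local}
Let $\mu$ satisfy (\ref{BM}).

\noindent 1. For any finite convex $g$ and $\nu$-almost every $y$, the measure $\mu_y$ satisfies (\ref{BM}) with the same $N$.

\noindent 2. Let $g=\hat f^*$. For $\nu$-almost every $y$,
\begin{equation}\label{KKT}
\int(\hat f-\hat f^*)(\phi-\hat f^*)\,d\mu_y\le0\qquad\text{for all }\phi\in\F_Q\cap L^2(\mu_y).
\end{equation}
\end{proposition}

Part 2 says that the projection solves the least squares problem separately on each of its faces. When $Q=\R^d$, it therefore coincides on each face with the linear regression of $\hat f$ on the covariates, much as an isotonized estimate is an average over each of its level sets. Part 1 says that the faces carry distributions as regular as $\mu$, even when they have measure zero. Our proof gives (\ref{Lp}) and (\ref{loss}) under almost every $\mu_y$. Hence they hold within any subpopulation defined by the fitted marginal effects.

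Conditions like (\ref{KKT}) are familiar in one dimension (Groeneboom, Jongbloed and Wellner, 2001), and they parallel the sweeping conditions of Rochet and Chon\'e (1998) in multidimensional screening. Caravenna and Daneri (2010) proved that the conditional measures of Lebesgue measure on the faces of a convex function are equivalent to Hausdorff measures on those faces. Part 1 adds concavity, in the spirit of the needle and leaf decompositions of Klartag (2017) and Ciosmak (2021). Its proof uses a discrete form of the generalized geodesics of Ambrosio, Gigli and Savar\'e (2008).

\subsection{Discussion}

The reason for Proposition \ref{main} can be described briefly. The maximum of two convex functions is convex, so a fit that falls far below the target can be raised just where it is too low. This controls negative errors. The minimum of two convex functions need not be convex, so positive errors need a different argument. On a face, however, the error $\hat f^*-f_0$ is concave, and a concave function under a log-concave distribution has a light upper tail. Its positive part is then controlled by its $L^2$ norm on the face, which (\ref{KKT}) bounds. This proves the result for $p\ge2$. The case $p<2$ follows by duality, using a second projection inside each face.

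The next proposition shows that another procedure cannot remove the factor.

\begin{proposition}\label{sharp}
\noindent 1. Let $\mu$ be uniform on a convex body, let $p\in[1,\infty)$ with $p\ne2$, and let $\hat f,g\in L^p(\mu)$. If $\|g-f_0\|_p\le\|\hat f-f_0\|_p$ for every bounded convex $f_0$, then $g=\hat f$ almost everywhere.

\noindent 2. Let $\mu$ be uniform on a $d$-dimensional simplex and let $p\in[1,\infty]$. Suppose that $T$ assigns a convex function to each bounded measurable $\hat f$, and that
$$
\|T\hat f-f_0\|_2\le\|\hat f-f_0\|_2,\qquad \|T\hat f-f_0\|_p\le K\|\hat f-f_0\|_p
$$
for all such $\hat f$ and all affine $f_0$. Then $K\ge c\min(p^*,d)$, where $c>0$ is an absolute constant.
\end{proposition}

Part 1 rules out an exact analogue of the rearrangement inequality for convexity. It is in line with the scarcity of contractive projections in $\ell_p$ (Davis and Enflo, 1989). Part 2 matches the bound $K_p\le\min(p^*-1,d+1)$, so least squares has the optimal order jointly in $p$ and $d$.

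We have not determined the best numerical constants. Also, (\ref{Lp}) compares an estimate with a convex function, and it does not assert that the projection is Lipschitz in $L^p$ between two arbitrary estimates.

In computations, $\mu$ is replaced by a measure on a grid, and the projection becomes the usual convex regression program (Seijo and Sen, 2011) with slopes restricted to $Q$. Suppose that $\X$ and $Q$ are bounded, $\hat f$ is bounded and continuous, and the grid measures converge weakly to $\mu$. The solutions are then uniformly bounded and uniformly Lipschitz, and each limit point minimizes $\|\hat f-f\|_2$. Hence they converge uniformly to $\hat f^*$. Our bounds concern this limit.

\section{Enforcing Convexity on Interval Estimates}

In this section $\mu$ is uniform on a convex body. Let $[\ell,u]$ be a simultaneous confidence interval with bounded measurable end-point functions $\ell\le u$. We want an interval whose end-points obey the shape restriction and which covers $f_0$ whenever $[\ell,u]$ does.

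For a bounded function $h$, let $Gh$ be its greatest minorant in $\F_Q$. Chen et al.\ (2021) convexify an interval by taking such minorants of both end-points. A narrow dip in $\ell$ then lowers the end-point over the whole domain. We avoid this by first tightening the interval, as in D\"umbgen (2003). Define
$$
u^*=Gu,\qquad \ell^\circ=\inf\{f\in\F_Q:\ \min(\ell,u^*)\le f\le u^*\},\qquad \ell^*=G\ell^\circ .
$$
The family in the infimum always contains $u^*$.

\begin{proposition}\label{band}
\noindent 1. The functions $\ell^*$ and $u^*$ belong to $\F_Q$ and satisfy $\ell^*\le u^*$. For every $f_0\in\F_Q$, the event $f_0\in[\ell,u]$ implies the event $f_0\in[\ell^*,u^*]$.

\noindent 2. For every $p\in[1,\infty)$,
$$
\|u^*-\ell^*\|_p\le(1+d/p)(1+p/d)^{d/p}\,\|u-\ell\|_p\le e(1+d/p)\,\|u-\ell\|_p ,
$$
and $\|u^*-\ell^*\|_\infty\le\|u-\ell\|_\infty$.

\noindent 3. On a $d$-dimensional simplex there is an interval $[\ell,u]$ with the following property. Any interval with convex end-points that contains all convex functions in $[\ell,u]$ has $L^p$ length at least
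$$
\frac{d}{e\{p+\log(d+1)\}}\,\|u-\ell\|_p,\qquad 1\le p<\infty .
$$
\end{proposition}

The new interval is therefore never empty and has at least the original coverage. Its length is controlled in all $L^p$ norms. Part 3 shows that, in contrast with point estimation, the factor for a fixed finite $p$ must grow with the dimension. If convex end-points are not required, the tightened interval $[\ell^\circ,u^*]$ retains the coverage and is nowhere wider than $[\ell,u]$.

\section{Illustrations}

\subsection{Smoothing followed by convexification}

In nonparametric regression on $[0,1]^d$ with a target of smoothness $s$, local polynomial estimates with suitable bandwidths attain the rate $n^{-s/(2s+d)}$ in $L^p$ for finite $p$, and $(\log n/n)^{s/(2s+d)}$ in the supremum norm (Stone, 1982). By Proposition \ref{main}, their projections attain the same rates for convex targets. This holds in every dimension, also for targets with a singular Hessian and with monotonicity imposed as well. Rates for series, wavelet or machine learning estimates transfer in the same way.

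The greatest convex minorant has no such general guarantee. Let $f_0=0$, and let $\hat f$ equal $-1$ on a small ball at the centre of the cube and $0$ elsewhere. The minorant is at most $-1/2$ on the concentric cube of side $1/2$. For finite $p$ its error is thus at least $2^{-1-d/p}$, while $\|\hat f-f_0\|_p$ tends to zero as the ball shrinks. The interval $[\hat f,0]$ shows the same failure for lengths.

\subsection{Two cases in which no procedure works}

Fix $1\le p<q\le\infty$ and $K<\infty$. Let $M\to\infty$ and $\delta\to0$ in such a way that $M\delta^{1/p}\to0$ and $M\delta^{1/q}\to\infty$. In each of the following examples, no function $g$ with the required shape is within the factor $K$ of the original error in both norms for all targets.

The first example concerns quasi-convexity. Let $\mu$ be uniform on $(0,1)$, and put $f_1=-1_{(0,1/3)}$, $f_2=-M1_{(1-\delta,1)}$ and $\hat f=f_1+f_2$. Both $f_1$ and $f_2$ are quasi-convex, so we would need $\|g-f_1\|_p\le KM\delta^{1/p}\to0$ and $\|g-f_2\|_q\le K$. Eventually $g\le-1/2$ at a point of $(0,1/3)$ and at a point of $(1-\delta,1)$. A quasi-convex $g$ is then at most $-1/2$ on $[1/3,2/3]$, contrary to $\|g-f_1\|_p\to0$.

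The second example shows that some condition on $\mu$ is needed for convexity. Let $\mu=(1-\delta)U(0,1)+\delta U(M,2M)$ and $\hat f(x)=\min(x,1)$. The target $f_0(x)=x$ forces $g$ to approach $x$ in $L^p(0,1)$. By convexity, eventually $g(x)\ge x/2$ for $x\ge1$. Hence $\|g\|_q\to\infty$, although the target $f_0=0$ requires $\|g\|_q\le K$.

\appendix

\section{Proofs of Propositions}

We use standard facts about convex functions (Rockafellar, 1970, Sections 10, 24 and 25). The class $\F_Q$ consists of the finite suprema on $\X$ of affine functions with slopes in $Q$, that is, those suprema that are finite at every point. It is convex and closed under adding constants. It is also closed in $L^2(\mu)$, because almost everywhere convergence of convex functions implies locally uniform convergence and almost everywhere convergence of gradients. Let $\mathcal P_Q$ be the set of maxima of finitely many affine functions with slopes in $Q$. Each member of $\F_Q$ is an increasing limit of members of $\mathcal P_Q$.

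By Borell (1975), a probability measure satisfying (\ref{BM}) has a log-concave density on the affine hull of its support. In particular, it has moments of all orders. The proof of Proposition \ref{main} uses Proposition \ref{local}, which is proved independently below.

\subsection*{Proof of Proposition 1}

Put $v=\hat f^*-f_0$ and $\xi=\hat f-f_0$. Fix a slope $y\in Q$ at which both parts of Proposition \ref{local} hold for $g=\hat f^*$ and at which $\hat f,\hat f^*,f_0\in L^2(\mu_y)$. Write $E$ and $P$ for expectation and probability under $\mu_y$. We prove the inequalities under $\mu_y$, and integration over $y$ gives them under $\mu$. The case $p=2$ follows from (\ref{KKT}) with $\phi=f_0$.

\medskip
Proof of Part 1 for $p>2$. Let $p$ be finite and assume that $E|\xi|^p<\infty$.

\emph{Step 1: a weighted inequality.} Let $\psi:\R\to\R$ be concave, weakly increasing and Lipschitz. For small $\epsilon>0$ we can write $\epsilon\psi(s)=\inf_k(\theta_ks+c_k)$ with $\theta_k\in[0,1]$. Then
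$$
\hat f^*-\epsilon\psi(v)=\sup_k\{(1-\theta_k)\hat f^*+\theta_kf_0-c_k\}\in\F_Q .
$$
Since $\hat f-\hat f^*=\xi-v$, inequality (\ref{KKT}) gives $E\{v\psi(v)\}\le E\{\xi\psi(v)\}$. If $\psi(s)=s\,m(s)$ with $m$ bounded and non-negative, the Cauchy--Schwarz inequality yields
\begin{equation}\label{weighted}
E\{v^2m(v)\}\le E\{\xi^2m(v)\}.
\end{equation}

The function $a\mapsto E[(v^2-a^2)1\{v\ge-a\}]$ is continuous on $[0,\infty)$, equals $Ev_+^2$ at zero, and tends to $-\infty$. Choose a root $a$, taking $a=0$ when $Ev_+^2=0$. Otherwise $a>0$ automatically. In both cases
\begin{equation}\label{root}
E[v^21\{v\ge-a\}]=a^2P(v\ge-a).
\end{equation}
For $R>a$, let $\psi(s)=s\max(a,-s)^{p-2}$ on $[-R,\infty)$, and continue $\psi$ by its tangent line below $-R$. This function satisfies the conditions above. Moreover, $m(s)=a^{p-2}$ for $s\ge-a$, and $m(s)\le|s|^{p-2}$ for $s<-a$. Together with (\ref{root}), this gives
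$$
E\{m(v)^{p/(p-2)}\}\le I:=E\{v^2m(v)\}<\infty .
$$
By (\ref{weighted}) and H\"older's inequality, $I\le(E|\xi|^p)^{2/p}I^{1-2/p}$, so $I\le E|\xi|^p$. Letting $R\to\infty$, we obtain
\begin{equation}\label{floor}
a^pP(v\ge-a)+E[|v|^p1\{v<-a\}]\le E|\xi|^p .
\end{equation}
If $a=0$, then $v\le0$ almost surely and the proof for this $p$ is complete.

\emph{Step 2: the upper tail.} Let $a>0$, and let $Z$ have the conditional distribution of $v/a$ given $v\ge-a$. Then $Z\ge-1$, and $EZ^2=1$ by (\ref{root}). In view of (\ref{floor}) and $K_p\ge1$, it suffices to show that $E|Z|^p\le K_p^p$.

Put $V=Z+1$ and $S(s)=P(V\ge s)$ for $s\ge0$. Since $EV^2=2EV$,
\begin{equation}\label{moments}
\int_0^\infty S(s)\,ds=\int_0^\infty sS(s)\,ds=c,\qquad c:=EV\in(0,2].
\end{equation}
The function $v$ is concave on $F_y$, and $\mu_y$ satisfies (\ref{BM}). Applying (\ref{BM}) to compact subsets of the upper level sets of $v$ shows that $\log S$ is concave on $\{S>0\}$. When $N<\infty$, it also shows that $S^{1/N}$ is concave there.

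Suppose first that $N<\infty$. The interval $\{S>0\}$ then has a finite right end-point $b$, and $S(s)/(b-s)^N$ is weakly increasing on $[0,b)$. The probability density $S/c$ has mean $1$ by (\ref{moments}). This mean is at least that of the density proportional to $(b-s)^N$ on $[0,b]$, which is $b/(N+2)$. Hence $b\le N+2$ and $|Z|\le N+1$, so that
$$
E|Z|^p\le(N+1)^{p-2}.
$$

Now let $N$ be arbitrary. The function $D(s)=S(s)-ce^{-s}$ integrates to zero against all affine functions, and $\{D>0\}$ is an interval by log-concavity. Unless $D=0$ almost everywhere, this interval is bounded, with end-points $s_1<s_2$. For a convex function $\varphi$, let $\lambda$ be the affine function that agrees with it at $s_1$ and $s_2$. Then $(\varphi-\lambda)D\le0$ almost everywhere, so $\int\varphi D\le0$. Taking $\varphi(s)=p(s-1)_+^{p-1}$ gives $EZ_+^p\le ce^{-1}\Gamma(p+1)$. Therefore
$$
E|Z|^p\le1+\Gamma(p+1).
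$$
For $p\ge4$ the right side is at most $(p-1)^p$. Indeed, $25\le81$ at $p=4$, and the derivative of $\log\{1+\Gamma(p+1)\}$ is at most $\log(p+1)\le1+\log(p-1)$. For $2<p<4$, H\"older's inequality, $EZ^2=1$ and $EZ^4\le25<e^4$ give
$$
(E|Z|^p)^{1/p}\le e^{2(p-2)/p}\le p-1 ,
$$
where the last step uses $\log x\ge2(x-1)/(x+1)$ for $x\ge1$.

This proves (\ref{Lp}) for $2\le p<\infty$. When $N<\infty$, the case $p=\infty$ follows by taking limits. \qed

\medskip
Proof of Part 1 for $p<2$. If $\mu_y$ is a point mass, (\ref{KKT}) with $\phi=\hat f^*\pm1$ gives $v=\xi$, and both parts of the proposition hold under $\mu_y$. Otherwise let $H$ be the affine hull of the support of $\mu_y$, and let $\pi$ be the orthogonal projection on its direction space. The measure $\mu_y$ has a density on $H$, satisfies (\ref{BM}), and the relative interior of its support lies in $F_y$. Let $Q_y$ be the closure of the convex cone
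$$
\{\lambda\,\pi(q-y):\lambda\ge0,\ q\in Q\},
$$
and let $\mathcal K=\F_{Q_y}\cap L^2(\mu_y)$, defined within $H$. This is a closed convex cone. It contains $-v=f_0-\hat f^*$, because $\hat f^*$ is affine with slope $y$ on $F_y$.

We claim that
\begin{equation}\label{polar}
E\{(\xi-v)\psi\}\le0\qquad\text{for all }\psi\in\mathcal K .
\end{equation}
Suppose that $\psi$ is a maximum of finitely many affine functions with slopes $\lambda_j\pi(q_j-y)$. For small $\epsilon>0$, the function $\hat f^*+\epsilon\psi$ agrees on $F_y\cap H$ with a member of $\mathcal P_Q$, whose slopes are $y+\epsilon\lambda_j(q_j-y)$. So (\ref{polar}) follows from (\ref{KKT}) for such $\psi$, and these functions are dense in $\mathcal K$.

For $h\in L^2(\mu_y)$, let $\psi_h$ be the least squares projection of $-h$ on $\mathcal K$. Since $\mathcal K$ is a convex cone containing $-v$, we have $E\{(h+\psi_h)v\}\le0$. Combining this with (\ref{polar}),
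\begin{equation}\label{dual}
E(hv)\le-E(\psi_hv)\le-E(\psi_h\xi)\le E|\psi_h\xi| .
\end{equation}
Take $h=|v|^{p-1}\operatorname{sgn}v$ and $q=p/(p-1)>2$. Apply the case already proved to the measure $\mu_y$, the slope set $Q_y$, the estimate $-h$ and the target $0$. In the norms of $\mu_y$, it gives $\|\psi_h\|_q\le K_q\|h\|_q$. By (\ref{dual}) and H\"older's inequality,
$$
\|v\|_p^p\le K_q\|v\|_p^{p-1}\|\xi\|_p .
$$
Since $K_q=K_p$, the result follows. \qed

\medskip
Proof of Part 2. Put $K=N+1$, fix $t\ge0$, and take $h=1\{|v|>Kt\}\operatorname{sgn}v$ in (\ref{dual}). Part 1, applied to $\mu_y$, gives both $|\psi_h|\le K$ and $E|\psi_h|\le KE|h|$. Hence
$$
E(hv)\le KE(|\xi|-t)_++KtE|h| ,
$$
that is, $E(|v|-Kt)_+\le E(K|\xi|-Kt)_+$. The function $L-L(0)$ is a mixture of the functions $s\mapsto(s-Kt)_+$ with $t\ge0$, so (\ref{loss}) follows. \qed

\subsection*{Proof of Proposition 2}

Proof of Part 1. Fix compact sets $A_0,A_1\subset\X$ and $t\in(0,1)$, and put $A_t=(1-t)A_0+tA_1$. Let $b_0,b_1>0$, and let $J$ be a compact set of slopes with $\nu(J)>0$ on which $\mu_y(A_i)\ge b_i$ for $i=0,1$. We first show that
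\begin{equation}\label{claim}
\int_J\mu_y(A_t)\,\nu(dy)\ \ge\ M_t(b_0,b_1)\,\nu(J).
\end{equation}

Choose a compact convex set $B\subset\X$ with $A_0\cup A_1$ in its interior, and define on $B\times J$
$$
D(x,y)=g(x)-x'y+\max_{z\in B}\{z'y-g(z)\}.
$$
This function is non-negative, continuous, and convex in $x$. For $x$ interior to $B$, it vanishes exactly when $y$ is a subgradient of $g$ at $x$. Define the probability measures
$$
\rho_i=\frac1{\nu(J)}\int_J\mu_y(\,\cdot\mid A_i)\,\nu(dy),\qquad i=0,1 .
$$
Then $\rho_i$ is concentrated on $A_i$ and satisfies $b_i\nu(J)\rho_i\le\mu$. Under both $\rho_0$ and $\rho_1$, the gradient $\nabla g$ has distribution $\nu(\,\cdot\mid J)$.

Let $\epsilon\in(0,1/2)$. Round the points of $J$ to finitely many distinct points $y_j\in J$, so finely that $D$ changes by at most $\epsilon^2$. This turns $\nu(\,\cdot\mid J)$ into a discrete measure $\sum_jw_j\delta_{y_j}$. Let $\gamma_i$ be a coupling of $\rho_i$ with this discrete measure that minimizes $\int D\,d\gamma_i$. Coupling $x$ with the rounded value of $\nabla g(x)$ shows that $\int D\,d\gamma_i\le\epsilon^2$. The coupling $\gamma_i$ also maximizes $\int x'y\,d\gamma_i$, so its support is monotone (Villani, 2003, Proposition 2.24):
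\begin{equation}\label{monotone}
(x-\tilde x)'(y-\tilde y)\ge0\qquad\text{for }(x,y),(\tilde x,\tilde y)\in\operatorname{supp}\gamma_i .
\end{equation}

Consider the compact sets
$$
B_{ij}=\{x:(x,y_j)\in\operatorname{supp}\gamma_i,\ D(x,y_j)\le\epsilon\}\subseteq A_i,
$$
and put $w_{ij}=\gamma_i(B_{ij}\times\{y_j\})\le w_j$. Markov's inequality gives $\sum_jw_{ij}\ge1-\epsilon$, so $\sum_j\min(w_{0j},w_{1j})\ge1-2\epsilon$. Also $\mu(B_{ij})\ge b_i\nu(J)w_{ij}$. By (\ref{BM}) and the homogeneity of $M_t$, the sets $B_j=(1-t)B_{0j}+tB_{1j}$ satisfy
$$
\mu(B_j)\ge M_t(b_0,b_1)\,\nu(J)\min(w_{0j},w_{1j}).
$$
Averaging (\ref{monotone}) over $i=0,1$ gives $(x-\tilde x)'(y_j-y_k)\ge0$ for $x\in B_j$ and $\tilde x\in B_k$. Hence, for $j\ne k$, the set $B_j\cap B_k$ lies in a hyperplane and is $\mu$-null. By convexity, $D(\cdot,y_j)\le\epsilon$ on $B_j$. Summing over $j$, we obtain
$$
\mu\Big\{x\in A_t:\min_{y\in J}D(x,y)\le\epsilon\Big\}\ge(1-2\epsilon)M_t(b_0,b_1)\,\nu(J).
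$$
As $\epsilon\downarrow0$, the sets on the left decrease to a set that agrees almost everywhere with $\{x\in A_t:\nabla g(x)\in J\}$. This proves (\ref{claim}).

By inner regularity, (\ref{claim}) implies that $\mu_y(A_t)\ge M_t(b_0,b_1)$ for almost every $y$ with $\mu_y(A_0)\ge b_0$ and $\mu_y(A_1)\ge b_1$. Let $b_0,b_1,t$ run over the rationals, and let $A_0,A_1$ run over finite unions of closed rational cubes in $\X$. Outside one null set of slopes, $\mu_y$ satisfies (\ref{BM}) for all of these sets and all rational $t$. Decreasing intersections extend the inequality to all compact subsets of $\X$. It extends to every $t$ because $t\mapsto\mu_y(A_t)$ is upper semicontinuous, and to all compact sets because $\mu_y(\X)=1$. \qed

\medskip
Proof of Part 2. Write $g=\hat f^*$. For each point $z$ at which $g$ is differentiable, let $L_z$ be its tangent plane. Fix $\phi\in\mathcal P_Q$ and a continuous function $\chi:\R^d\to[0,1]$, and put $\chi_z=\chi\{\nabla g(z)\}$. For $0<\epsilon\le1/2$, define
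$$
g_\epsilon(x)=\sup_z\big\{(1-\epsilon\chi_z)L_z(x)+\epsilon\chi_z\phi(x)\big\}.
$$
Each term belongs to $\F_Q$ and is at most $\max(g,\phi)$, so $g_\epsilon\in\F_Q$.

Let $x$ be a point of differentiability, and put $\Delta=\phi(x)-g(x)$. Then
$$
g_\epsilon(x)-g(x)=\sup_z\big[\epsilon\chi_z\Delta-(1-\epsilon\chi_z)\{g(x)-L_z(x)\}\big].
$$
This quantity lies between $\epsilon\chi_x\Delta$ and $\epsilon|\Delta|$. Only points $z$ with $g(x)-L_z(x)\le4\epsilon|\Delta|$ can improve on $z=x$. For these points $\nabla g(z)$ is a $4\epsilon|\Delta|$-subgradient at $x$, so it tends to $\nabla g(x)$ uniformly as $\epsilon\to0$. It follows that
$$
(g_\epsilon-g)/\epsilon\to\chi(\nabla g)(\phi-g)\quad\text{almost everywhere},
$$
with domination by $|\phi-g|$. Optimality of $g$ gives $\int(\hat f-g)(g_\epsilon-g)\,d\mu\le0$, and therefore
$$
\int\chi(\nabla g)\,(\hat f-g)(\phi-g)\,d\mu\le0 .
$$
Since $\chi$ is arbitrary, (\ref{KKT}) holds for this $\phi$ and almost every $y$.

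Now let $\phi$ run over the countable subfamily of $\mathcal P_Q$ with rational intercepts and with slopes in a countable dense subset of $Q$. For almost every $y$, we have $\hat f,g\in L^2(\mu_y)$, and $\mu_y$ has finite second moments. For such $y$, the inequality extends by continuity to $\mathcal P_Q$, and by monotone approximation to $\F_Q\cap L^2(\mu_y)$. \qed

\subsection*{Proof of Proposition 3}

Proof of Part 1. Put $w=g-\hat f$, and let $f_0$ be bounded, convex, and non-zero almost everywhere. The hypothesis for the target $f_0/\epsilon$ reads $\|f_0-\epsilon g\|_p\le\|f_0-\epsilon\hat f\|_p$. Differentiating at $\epsilon=0$ gives
\begin{equation}\label{first}
\int w\,|f_0|^{p-1}\operatorname{sgn}(f_0)\,d\mu\ge0 .
\end{equation}
Equality holds for affine $f_0$, since $-f_0$ is then convex too. In particular, $\int w\,d\mu=0$.

If $p=1$, it follows that $w$ integrates to zero over every half-space. Hence $w=0$ by the Cram\'er--Wold theorem.

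If $p>1$, take $f_0=1+\epsilon x_j$ and differentiate the equality twice in $\epsilon$. Since $p\ne2$, this gives $\int wx_j^2\,d\mu=0$ for each $j$. Next, $f_0=1+\epsilon\phi$ in (\ref{first}) with $\epsilon\downarrow0$ gives $\int w\phi\,d\mu\ge0$ for every bounded convex $\phi$. For any polynomial $\varphi$, both functions $|x|^2\pm\delta\varphi(x)$ are convex on $\X$ when $\delta$ is small. Thus $\int w\varphi\,d\mu=0$ for all polynomials, and $w=0$. \qed

\medskip
Proof of Part 2. Large constant targets show that $K\ge1$, so we may assume that $m:=\min(p^*,d)\ge8$. Let $z$ be a vertex, and let $\tau$ be $d$ times the corresponding barycentric coordinate. Then $P(\tau>t)=(1-t/d)^d$ for $0\le t\le d$. This probability is at most $e^{-t}$, and it is at least $e^{-2t}$ for $t\le d/2$. The density of $\tau$ is at least $e^{-8}$ on $(0,4)$.

We can write $X=(\tau/d)z+(1-\tau/d)W$, where $W$ is uniform on the opposite facet and independent of $\tau$. Hence, for $g=T\hat f$, the function $\bar g(t)=E\{g(X)\mid\tau=t\}$ is finite and convex on $(0,d)$.

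Suppose that $p\ge2$, and take $\hat f=\min(\tau,12)$. The target $f_0=\tau$ and Jensen's inequality give
$$
E\{\bar g(\tau)-\tau\}^2\le2e^{-12}<e^{-8}/16 .
$$
So $|\bar g(t)-t|\le1/4$ at some point of $(0,1)$ and at some point of $(2,3)$. By convexity, $\bar g(t)\ge t/2$ for $t\ge3$. The target $f_0=0$ now gives
$$
12K\ge\|g\|_p\ge(m/4)P(\tau>m/2)^{1/p}\ge m/(4e).
$$

Suppose that $p<2$, and take $\hat f=-1\{\tau>m/2\}/P(\tau>m/2)$. Then $\|\hat f\|_p\le e^{m/p^*}\le e$. The $L^2$ hypothesis for arbitrarily large positive and negative multiples of $\tau$ gives
$$
E\{\bar g(\tau)\tau\}=E(\hat f\tau)\le-m/2 .
$$
The value and one-sided slopes of a convex function at $2$ are bounded by an absolute multiple of its $L^1(0,4)$ norm. The supporting line at $2$ therefore gives $\bar g(t)\ge-C\|g\|_1(1+t)$ for an absolute constant $C$. Since $E(\tau+\tau^2)\le3$, we conclude that $m/2\le3C\|g\|_1\le3CeK$. \qed

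\subsection*{Proof of Proposition 4}

Proof of Part 1. By construction, $\ell^*\le\ell^\circ\le u^*$ and $\ell^*,u^*\in\F_Q$. If $f_0\in\F_Q$ lies in $[\ell,u]$, then $f_0\le u^*$. So $f_0$ belongs to the family that defines $\ell^\circ$, and $f_0\ge\ell^*$. \qed

\medskip
Proof of Part 2. Put $w=u^*-\ell^\circ$, so that $0\le w\le(u^*-\ell)_+\le u-\ell$. At each point $x$ where $u^*$ is differentiable, let $L_x$ be its tangent plane, and define
$$
m(x)=\sup_{z\in\X}\{L_x(z)-\ell^\circ(z)\}.
$$
The function $L_x-m(x)$ is an affine minorant of $\ell^\circ$ with slope in $Q$. Hence $u^*(x)-\ell^*(x)\le m(x)$, and it suffices to bound $\|m\|_p$.

As an infimum of continuous functions, $\ell^\circ$ is upper semicontinuous. The supremum in $m$ may therefore be restricted to a dense sequence $z_1,z_2,\ldots$. Let $m_k(x)$ be the maximum over the first $k$ points, and let $j(x)$ be the smallest index attaining it. For $s\in(0,1)$ define
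$$
\Phi(x)=(1-s)x+sz_{j(x)} .
$$
Each $f$ in the family defining $\ell^\circ$ satisfies $f\{\Phi(x)\}\le(1-s)u^*(x)+sf(z_{j(x)})$, whereas $u^*\{\Phi(x)\}\ge L_x\{\Phi(x)\}$. Taking the infimum over $f$, we obtain
\begin{equation}\label{slide}
w\{\Phi(x)\}\ge s\,m_k(x).
\end{equation}

The map $\Phi$ is injective. To see this, suppose that $\Phi(x)=\Phi(\tilde x)$, and put $j=j(x)$ and $l=j(\tilde x)$. The quantity
$$
\{\nabla u^*(x)-\nabla u^*(\tilde x)\}'(z_j-z_l)
$$
is the sum of two non-negative margins: that of $j$ over $l$ at $x$, and that of $l$ over $j$ at $\tilde x$. It is also non-positive, because $s(z_j-z_l)=-(1-s)(x-\tilde x)$ and $\nabla u^*$ is monotone. Both margins thus vanish. The rule for ties gives $j=l$, and then $x=\tilde x$.

On each set $\{j(x)=j\}$, the map $\Phi$ multiplies volume by $(1-s)^d$. Injectivity and (\ref{slide}) give
$$
\int w^p\,d\mu\ge(1-s)^d\int w(\Phi)^p\,d\mu\ge(1-s)^ds^p\int(m_k)_+^p\,d\mu .
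$$
Let $k\to\infty$ and take $s=p/(p+d)$ to obtain the bound for finite $p$. The constant tends to one as $p\to\infty$, which gives the bound in the supremum norm. \qed

\medskip
Proof of Part 3. Let $\lambda_0,\ldots,\lambda_d$ be the barycentric coordinates, and take $u=0$ and $\ell=-\max_j\lambda_j$. This interval contains the convex functions $0$ and $-\lambda_j$ for every $j$. Each point of $\X$ is a convex combination of points arbitrarily close to the vertices. A convex function lying below every $-\lambda_j$ is therefore at most $-1$, and the new interval has width at least $1$ everywhere.

On the other hand, put $q=p+\log(d+1)$. Since $P(d\lambda_0>t)\le e^{-t}$,
$$
\|u-\ell\|_p\le(d+1)^{1/q}\|\lambda_0\|_q\le eq/d .
$$
The claim follows. \qed

\begin{thebibliography}{99}

\bibitem{AGS} Ambrosio, L., Gigli, N. and Savar\'e, G. (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.

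\bibitem{Borell} Borell, C. (1975). Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6, 111--136.

\bibitem{CD} Caravenna, L. and Daneri, S. (2010). The disintegration of the Lebesgue measure on the faces of a convex function. \emph{J. Funct. Anal.} 258, 3604--3661.

\bibitem{Chen} Chen, X., Chernozhukov, V., Fern\'andez-Val, I., Kostyshak, S. and Luo, Y. (2021). Shape-enforcing operators for generic point and interval estimators of functions. \emph{J. Mach. Learn. Res.} 22. arXiv:1809.01038.

\bibitem{CFG} Chernozhukov, V., Fern\'andez-Val, I. and Galichon, A. (2009). Improving point and interval estimators of monotone functions by rearrangement. \emph{Biometrika} 96, 559--575. arXiv:0806.4730.

\bibitem{Cie} Ciesielski, Z. (1963). Properties of the orthonormal Franklin system. \emph{Studia Math.} 23, 141--157.

\bibitem{Cio} Ciosmak, K. J. (2021). Leaves decompositions in Euclidean spaces. \emph{J. Math. Pures Appl.} 154, 212--244.

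\bibitem{DE} Davis, W. J. and Enflo, P. (1989). Contractive projections on $\ell_p$ spaces. In \emph{Analysis at Urbana I}. Cambridge University Press.

\bibitem{Du} D\"umbgen, L. (2003). Optimal confidence bands for shape-restricted curves. \emph{Bernoulli} 9, 423--449.

\bibitem{DRW} D\"umbgen, L., Rufibach, K. and Wellner, J. A. (2007). Marshall's lemma for convex density estimation. \emph{IMS Lecture Notes Monogr. Ser.} 55, 101--107.

\bibitem{GJW} Groeneboom, P., Jongbloed, G. and Wellner, J. A. (2001). Estimation of a convex function: characterizations and asymptotic theory. \emph{Ann. Statist.} 29, 1653--1698.

\bibitem{Kl} Klartag, B. (2017). Needle decompositions in Riemannian geometry. \emph{Mem. Amer. Math. Soc.} 249.

\bibitem{MMTW} Mammen, E., Marron, J. S., Turlach, B. A. and Wand, M. P. (2001). A general projection framework for constrained smoothing. \emph{Statist. Sci.} 16, 232--248.

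\bibitem{Os} Oswald, P. (2008). A counterexample concerning the $L_2$-projector onto linear spline spaces. \emph{Math. Comp.} 77, 221--226.

\bibitem{RC} Rochet, J.-C. and Chon\'e, P. (1998). Ironing, sweeping, and multidimensional screening. \emph{Econometrica} 66, 783--826.

\bibitem{Ro} Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem{SS} Seijo, E. and Sen, B. (2011). Nonparametric least squares estimation of a multivariate convex regression function. \emph{Ann. Statist.} 39, 1633--1657.

\bibitem{St} Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1040--1053.

\bibitem{Vi} Villani, C. (2003). \emph{Topics in Optimal Transportation}. American Mathematical Society.

\bibitem{WS} Wang, X. and Shen, J. (2013). Uniform convergence and rate adaptive estimation of convex functions via constrained optimization. \emph{SIAM J. Control Optim.} 51, 2753--2787.

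\end{thebibliography}

\end{document}
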